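\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{{\rm x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\id}{{\rm id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal error bounds for the Korteweg-de Vries long-wave approximation of the Gross-Pitaevskii equation}
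\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'ethuel, Gravejat, Saut and Smets proved that small long waves for the one-dimensional Gross-Pitaevskii equation are described by two Korteweg-de Vries equations, with an error at most $K\eps^2\exp K|\tau|$ in the slow time $\tau$. Under the same assumptions, we bound the error by $K\eps^2(1+|\tau|)$, and we show that this is optimal. The approximation therefore holds for original times $o(\eps^{-5})$, instead of $o(\eps^{-3}|\log\eps|)$, and in general not beyond. For smoother data, we also remove their assumption on the primitives of the data. The optimal bound is then $K\eps(1+|\tau|)^{1/2}$. The main new ingredient is that two solutions to the Korteweg-de Vries equation separate at most linearly in time.
\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

This paper is concerned with the one-dimensional Gross-Pitaevskii equation
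\begin{equation}\label{GP}\tag{GP}
i\partial_t\Psi+\partial_\x^2\Psi=\Psi(|\Psi|^2-1)\quad\text{on }\R\times\R .
\end{equation}
For every integer $k\geq1$, its Cauchy problem is globally well-posed in
$$X^k(\R)=\big\{u\in L^1_{\rm loc}(\R):\ 1-|u|^2\in L^2(\R),\ \partial_\x u\in H^{k-1}(\R)\big\},$$
and solutions of small energy never vanish (see \cite{BGSS1}). We write them as $\Psi=(1-\eta)^{1/2}e^{i\varphi}$. Given a small parameter $\eps>0$, the long-wave regime is described by the variables
$$x^\pm=\eps(\x\mp\sqrt2\,t),\qquad \tau=\frac{\eps^3t}{2\sqrt2},\qquad
\eta(\x,t)=\frac{\eps^2}{6}N_\eps^\pm(x^\pm,\tau),\qquad \varphi(\x,t)=\frac{\eps}{6\sqrt2}\Theta_\eps^\pm(x^\pm,\tau).$$
The right and left-going waves are $U_\eps^\pm=\frac12(N_\eps^\pm\mp\partial_x\Theta_\eps^\pm)$. They are to be compared with the solutions to the Korteweg-de Vries equations
\begin{equation}\label{KdV}\tag{KdV}
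\partial_\tau\cU^\pm\mp\partial_x^3\cU^\pm\mp\cU^\pm\partial_x\cU^\pm=0
\end{equation}
such that $\cU^\pm(\cdot,0)=U_\eps^\pm(\cdot,0)$. We denote the error by
$$\cE_k(\tau)=\|U_\eps^-(\cdot,\tau)-\cU^-(\cdot,\tau)\|_{H^k}+\|U_\eps^+(\cdot,\tau)-\cU^+(\cdot,\tau)\|_{H^k}.$$
Two conditions on the initial values $N_\eps^0$ and $\Theta_\eps^0$ will be used. The first one is the Sobolev bound
\begin{equation}\label{Hr}
\|N_\eps^0\|_{H^r}+\eps\|\partial_x^{r+1}N_\eps^0\|_{L^2}+\|\partial_x\Theta_\eps^0\|_{H^r}\leq K_0 .
\end{equation}
The second one is a bound on primitives,
\begin{equation}\label{HM}
\|N_\eps^0\|_\cM+\|\partial_x\Theta_\eps^0\|_\cM\leq K_0,\quad\text{where }\|f\|_\cM=\sup_{x_1<x_2}\Big|\int_{x_1}^{x_2}f\Big|.
\end{equation}
Assuming \eqref{Hr} with $r=k+5$, and \eqref{HM}, B\'ethuel, Gravejat, Saut and Smets \cite[Theorem 1]{BGSS2} obtained
\begin{equation}\label{old}
\cE_k(\tau)\leq K\eps^2\exp K|\tau| .
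\end{equation}
Our main result replaces the exponential by a linear function, under the same assumptions.

\begin{theorem}\label{T1}
Let $k\geq0$ be an integer and $K_0>0$. There exist positive constants $\eps_1$ and $K_1$, depending only on $k$ and $K_0$, with the following property. If $\eps\leq\eps_1$, and $\Psi_0\in X^{k+6}(\R)$ satisfies \eqref{Hr} with $r=k+5$ and \eqref{HM}, then
\begin{equation}\label{main1}
\cE_k(\tau)\leq K_1\eps^2(1+|\tau|)\quad\text{for all }\tau\in\R .
\end{equation}
\end{theorem}

For smoother data, assumption \eqref{HM} affects the rate, but not the time of validity.

\begin{theorem}\label{T2}
Let $k\geq0$ be an integer and $K_0>0$. There exist positive constants $\eps_2$ and $K_2$, depending only on $k$ and $K_0$, such that, if $\eps\leq\eps_2$ and $\Psi_0\in X^{2k+7}(\R)$ satisfies \eqref{Hr} with $r=2k+6$, then
\begin{equation}\label{main2}
\cE_k(\tau)\leq K_2\,\eps(1+|\tau|)^{1/2}\quad\text{for all }\tau\in\R .
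\end{equation}
\end{theorem}

Both bounds are optimal, jointly in $\eps$ and $\tau$.

\begin{theorem}\label{T3}
Given an integer $r\geq5$ and $K_0>0$, there exists $c>0$ such that the following holds whenever $\eps\leq c$ and $1\leq\tau\leq c\eps^{-2}$.

(i) Some datum satisfying \eqref{Hr} and \eqref{HM} has $\cE_0(\tau)\geq c\eps^2\tau$.

(ii) Some datum satisfying \eqref{Hr} has $\cE_0(\tau)\geq c\eps\tau^{1/2}$.
\end{theorem}

\begin{remark}
In terms of $t$, estimate \eqref{old} justifies the approximation up to times of order $\eps^{-3}|\log\eps|$. By the above theorems, the error tends to zero on $[0,T_\eps]$, uniformly with respect to the admissible data, if and only if $T_\eps=o(\eps^{-5})$. We do not claim that the number $2k+6$ of derivatives in Theorem \ref{T2} is optimal.
\end{remark}

These results rest on a stability property of \eqref{KdV} itself. It requires neither smallness nor any decay beyond square integrability.

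\begin{theorem}\label{T4}
Let $k\geq0$ be an integer, and let $F$ and $G$ solve the same one of the equations \eqref{KdV}, with data $F^0,G^0\in H^{k+5}(\R)$. There exists $K$, depending only on $k$ and on a bound for the $H^{k+5}$-norms of the data, such that, for all $\tau\in\R$,
$$\|(F-G)(\tau)\|_{H^k}+\|(F-G)(\tau)\|_\cM\leq K(1+|\tau|)\big(\|F^0-G^0\|_{H^{k+3}}+\|F^0-G^0\|_\cM\big).$$
\end{theorem}

Two solitons with close speeds show that the linear growth cannot be improved.

Let us now describe the earlier work. The limit from \eqref{GP} to \eqref{KdV} was justified for a single wave in \cite{BGSS1}, and by Chiron and Rousset \cite{CR} for general nonlinearities. Further error bounds are due to Chiron \cite{Ch}, and to Schneider and Thorin \cite{ST}, who treat several long-wave regimes on their natural time scales. Wegner \cite{We} related all the invariants of the two equations and compared the two hierarchies at leading order. To our knowledge, the dependence on time in \eqref{old} had not been improved. For the Toda and Fermi-Pasta-Ulam lattices, the recent results of Koch and Liu \cite{KL1,KL2} and of Hong and Jang \cite{HJ} allow much rougher data than ours, but the error bounds of \cite{KL2,HJ} also stop at logarithmic times. The square root in \eqref{main2} is the secular growth known for two-way water waves on the natural time scale (see \cite{BCL}). Finally, for rapidly decaying potentials, the linearized Korteweg-de Vries equation was solved by Sachs \cite{Sa} by means of scattering data. We do not use scattering theory, which is not available in that form in our setting.

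\subsection{Some elements in the proofs}\label{elements}

The reflection $\x\mapsto-\x$ exchanges the two waves, so we only consider $U_\eps^-$. We set $x=x^-$, $\mu=\eps^2$, and
$$a=-\tfrac1{12}(N_\eps^-+\partial_x\Theta_\eps^-)=-\tfrac16U_\eps^-,\qquad b=-\tfrac1{12}(N_\eps^--\partial_x\Theta_\eps^-),\qquad n=a+b,\qquad d=a-b .$$
Initial values carry the superscript $0$. In these unknowns, the system derived in \cite[Section 1.2]{BGSS2} reads
\begin{equation}\label{sys}
\begin{aligned}
\partial_\tau a&=\partial_x\big(-Q+3a^2-2ab-b^2\big),\\
\partial_\tau b+\frac8\mu\partial_xb&=\partial_x\big(Q+a^2+2ab-3b^2\big),
\end{aligned}
\qquad Q=\frac{\partial_x^2n}{1+\mu n}-\frac{\mu(\partial_xn)^2}{2(1+\mu n)^2}.
\end{equation}
Primes denote space derivatives, and all Sobolev indices are integers. We let
$$\cK_3(u)=-u'''+6uu',\qquad \cK_5(u)=u^{(5)}-10uu'''-20u'u''+30u^2u',$$
and we call $\Phi_t$ the flow of $\partial_tu=\cK_3(u)$, so that $\cU^-=-6\Phi_\tau(a^0)$. This flow is global and smooth on $H^\infty(\R)$, and $\sup_t\|\Phi_t(u^0)\|_{H^r}$ is bounded in terms of $r$ and $\|u^0\|_{H^r}$ (see \cite{BS}).

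We first need Sobolev bounds which do not grow with time. They were proved for $r\leq3$ in \cite{BGSS1} and conjectured for all $r$ in \cite[Section 2.1]{BGSS2}.

\begin{prop}\label{Pbound}
Assume \eqref{Hr}. If $\eps$ is small enough in terms of $r$ and $K_0$, then, for all $\tau\in\R$,
$$\|a(\tau)\|_{H^r}+\|b(\tau)\|_{H^r}+\eps\|\partial_x^{r+1}n(\tau)\|_{L^2}\leq K(r,K_0).$$
\end{prop}

It suffices to prove Proposition \ref{Pbound} and Theorems \ref{T1} and \ref{T2} when $a^0$ and $b^0$ are Schwartz functions, and \emph{we assume this from now on}. Indeed, truncation and mollification preserve \eqref{Hr} and \eqref{HM} up to a constant factor. By the Ascoli theorem, the corresponding solutions to \eqref{GP} and \eqref{KdV} converge locally, along a subsequence, to solutions with the original data. These are unique by the $L^2$-estimate on differences, and the bounds pass to weak limits.

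Each wave shifts the other one. The shift is proportional to the increment of the phase,
\begin{equation}\label{theta}
\vartheta(x,\tau)=\int_0^\tau\Big(\frac8\mu b-2Q+2d^2\Big)(x,s)\,ds,\qquad\text{for which }\ \partial_x\vartheta=d-d^0 .
\end{equation}

\begin{lemma}\label{Lphase}
Under the assumptions of Proposition \ref{Pbound} with $r\geq2$, we have
$$\Big|\vartheta(x,\tau)-\int_{x-8\tau/\mu}^xb^0\Big|\leq K|\tau|^{1/2}.$$
In particular, $\|\vartheta(\tau)\|_{L^\infty}\leq K\eps^{-1}|\tau|^{1/2}$. If \eqref{HM} holds, then $\|\vartheta(\tau)\|_{L^\infty}\leq K(1+|\tau|)^{1/2}$.
\end{lemma}

We remove the shift by a change of the space variable, setting
\begin{equation}\label{Xi}
\Xi_\tau(x)=x-\frac\mu4\Big(\int_0^xd^0+\vartheta(x,\tau)\Big),\qquad \tilde a(\tau)=a(\tau)\circ\Xi_\tau^{-1}.
\end{equation}
Let $(P_\ell)_{\ell=1,2,4,\dots}$ be a smooth inhomogeneous Littlewood-Paley decomposition. Errors will be measured in the norms
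$$\|v\|_{\cY^s}=\|v\|_{H^s}+\|P_1v\|_\cM .$$
For $s\geq0$, this norm is equivalent to $\|v\|_{H^s}+\|v\|_\cM$. The function $\tilde a$ has the following normal form.

\begin{prop}\label{Pnf}
Let $\iota\in\{0,1\}$ and $r\geq5+\iota$. Assume \eqref{Hr}, with $\eps$ small enough, and suppose that $\|\vartheta(\tau)\|_{L^\infty}\leq K_*\eps^{-1-\iota}$ on an interval $I$. There exists $w\in C^1(I,H^\infty)$ such that
\begin{equation}\label{nf}
\partial_\tau w=\cK_3(w)-\frac\mu8\cK_5(w)+\mu^2e,
\end{equation}
where, on $I$,
$$\|w\|_{H^{r-\iota}}+\mu^{-1}\|w-\tilde a\|_{\cY^{r-2-\iota}}+\|e\|_{\cY^{r-7-\iota}}\leq K(r,K_0,K_*).$$
\end{prop}

The idea of reducing the first correction to the commuting vector field $\cK_5$ is due to Kodama \cite{Ko,HK}. For two-way models, see Wright \cite{Wr}, Bambusi \cite{Ba}, and Gallone, Ponno and Rink \cite{GPR}. Here, the nonlocal part of Kodama's transformation is realized by \eqref{Xi}, which keeps the remainder $e$ bounded on long intervals.

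A Gronwall argument applied to \eqref{nf} would again produce an exponential. We use instead the following estimate, which is the core of the paper.

\begin{prop}\label{Plin}
Let $r\geq5$, $-5\leq s\leq r-4$, and $u^0\in H^\infty(\R)$. There exists $K$, depending only on $r$ and on a bound for $\|u^0\|_{H^r}$, such that, for all $t\in\R$ and $v\in H^\infty(\R)$,
$$\|d\Phi_t(u^0)v\|_{\cY^s}\leq K(1+|t|)\|v\|_{\cY^{s+3}} .$$
\end{prop}

To prove it, we regard a solution to the linearized equation as a perturbation of the Lax operator $L$. We split it according to the spectrum of the commutator $D=[L,\cdot\,]$, which is self-adjoint on Hilbert-Schmidt operators. The part where $|D|\lesssim\nu$ measures the variation of the actions. The other part, once divided by $D$, measures the variation of the angles. Together they form an energy which is of size $\nu^{-2}$ initially and varies at rate $\nu$. We then take $\nu$ of order $1/(1+|t|)$. The energy inequality loses derivatives, and we absorb this loss by localizing with respect to the Lenard recursion operator.

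Without \eqref{HM}, the function $\Xi_0-\id$ need not be small. For Theorem \ref{T2}, we also use that the flow almost commutes with slowly varying translations.

\begin{lemma}\label{Lcov}
Let $u^0\in H^\infty(\R)$ and $\kappa=\id+p$, where $p$ is bounded, $p'\in H^\infty(\R)$ and $\|p'\|_{H^6}\leq\frac12$. Then
$$\big\|\Phi_t(u^0\circ\kappa^{-1})\circ\kappa-\Phi_t(u^0)\big\|_{H^{-6}}\leq K(1+|t|)\|p'\|_{H^6},$$
where $K$ depends only on a bound for $\|u^0\|_{H^6}$.
\end{lemma}

\subsection{Outline of the paper}

Section \ref{S2} contains the proofs of Proposition \ref{Pbound} and Lemma \ref{Lphase}. Proposition \ref{Plin} and Theorem \ref{T4} are proved in Section \ref{S3}, and Proposition \ref{Pnf} in Section \ref{S4}. Theorem \ref{T1} follows in Section \ref{S5}, Lemma \ref{Lcov} and Theorem \ref{T2} in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}.

\section{Bounds for the rescaled functions}\label{S2}

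\subsection{Sobolev bounds}

The long-wave structure of the invariants of \eqref{GP} was determined at all orders by Wegner \cite{We}. We give a short direct derivation of the part that we need.

\begin{proof}[Proof of Proposition \ref{Pbound}]
We work in the original variables, with $y=\Psi'/\Psi$ and $\varpi=(1-\eta)/2$. Equation \eqref{GP} gives $\partial_ty=i(y'+y^2-2\varpi)'$ and $\partial_t\varpi=i(2\varpi y-\varpi')'$. The Riccati equation of Zakharov and Shabat \cite{ZS},
$$\sigma'+\sigma^2=(\zeta+y)\sigma+\varpi,$$
has a unique formal solution $\sigma=\sum_{j\geq1}\sigma_j\zeta^{-j}$, and this solution satisfies $\partial_t\sigma=i((y-\zeta)\sigma-\varpi)'$. Hence, each $\sigma_j$ is a conserved density. Give weight $1$ to $y$ and to each derivative, and weight $2$ to $\varpi$. By induction, each monomial of $\sigma_j$ has weight $j+1$ and contains $\varpi$ or one of its derivatives. If $\sigma_j$ is written in terms of $\eta$ and $y$, a monomial with $p$ factors and $l$ derivatives therefore satisfies
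\begin{equation}\label{count}
l+p\leq j .
\end{equation}

Next set $\omega=\zeta(1+2\zeta^{-2})^{1/2}$ and $\sigma=\frac12(\zeta-\omega+y)+m$. Then
$$m'+m^2-\omega m=q,\qquad\text{where }\ q=-\frac{\eta+y'}2+\frac{\zeta y}2+\frac{y^2}4 .$$
This is the Riccati equation which generates the invariants of \eqref{KdV}. Its solution is $m=\sum_{j\geq1}m_j(q)\omega^{-j}$, with $m_1=-q$. Modulo total derivatives, $m_{2j}=0$, while $m_{2j+3}$ is the sum of $(-1)^j(q^{(j)})^2$ and of monomials in $q$ with $p\geq3$ and $l+2p=2j+4$ (see \cite{GGKM}). As $m_j$ has degree at most $(j+1)/2$ in $q$, the series is well defined in powers of $\zeta^{-1}$.

Take the odd part of $\sigma$ with respect to $\zeta$, and expand it in powers of $\omega^{-1}$ using $\zeta^2=\omega^2-2$. The coefficient of $\omega^{-2r-3}$ is a conserved density, which we describe in two ways. On the one hand, it is a linear combination of $\sigma_1,\dots,\sigma_{2r+3}$. On the other hand, modulo constants and total derivatives, it only involves the terms $m_{2j+3}(q)$ with $j\geq r$. All its monomials in $(\eta,y)$ then satisfy $p\geq2$ and $l+2p\geq2r+4$. Its quadratic part comes from $j=r$ and $j=r+1$, and equals
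$$(-1)^r\Big(\tfrac14\big(\eta^{(r)}+y^{(r+1)}\big)^2-\tfrac12\big(y^{(r)}\big)^2-\tfrac14\big(y^{(r+1)}\big)^2\Big).$$
The two descriptions agree modulo total derivatives for each value of $(p,l)$ separately, so that \eqref{count} applies with $j=2r+3$. We take the real part, integrate by parts, and use $\eta'=-2(1-\eta)\Re y$. This gives a conserved quantity
$$E_r=\int_\R\Big(\tfrac14\big(\eta^{(r)}\big)^2+\tfrac12\big|y^{(r)}\big|^2+\Pi_r\Big),$$
where $\Pi_r$ is a finite sum of monomials in $\eta$, $\Re y$ and $\Im y$ with $p\geq3$, $l\leq2r$ and $l+2p\geq2r+4$.

Let $Z=\eps^{-2}(\eta,y)(\cdot/\eps)$. The bound to be proved is equivalent to a bound on $\|Z\|_{H^r}$. For $r\leq3$, it is the result of \cite{BGSS1} recalled in \cite[Proposition 2.1]{BGSS2}. Let $r\geq4$, and assume by induction that $Z$ is bounded in $H^{r-1}$. In $\eps^{-2r-3}E_r$, a monomial of $\Pi_r$ carries the factor $\eps^{l+2p-2r-4}\leq1$. Integrating by parts, we may assume that no factor has more than $r$ derivatives. At most two factors have more than $r-2$, and the others are bounded in $L^\infty$. If $l<2r$, the integral is thus at most $K(1+\|Z^{(r)}\|_{L^2})$. If $l=2r$, it is at most $K\eps^2(1+\|Z^{(r)}\|_{L^2})^2$. For small $\eps$, the conservation of $E_r$ therefore bounds $\|Z^{(r)}\|_{L^2}$.
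\end{proof}

\subsection{Bounds on the phase}

\begin{proof}[Proof of Lemma \ref{Lphase}]
Write the right-hand sides of \eqref{sys} as $\partial_xG_a$ and $\partial_xG_b$, where $G_a$ and $G_b$ are bounded in $L^2$ by Proposition \ref{Pbound}. We have
$$\vartheta(x,\tau)-\int_{x-8\tau/\mu}^xb^0=\int_0^\tau\Big(G_a(x,s)-G_b\big(x-8(\tau-s)/\mu,s\big)\Big)ds,$$
since both sides belong to $L^2$ and have the derivative $a-a^0-b+b^0(\cdot-8\tau/\mu)$. This function has $L^2$-norm at most $K|\tau|$, and its derivative has $L^2$-norm at most $K$. Hence, it is bounded by $K|\tau|^{1/2}$. The last two claims follow from the Cauchy-Schwarz inequality and from \eqref{HM}.
\end{proof}

\subsection{Bounds in the spaces $\cY^s$}

The integral of $P_1v$ on an interval is the pairing of $v$ with a function which is bounded in every $W^{j,\infty}$, uniformly with respect to the interval. Combining this with the usual product estimates, we obtain, for $\sigma\geq\max\{1,|s|\}$,
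\begin{equation}\label{prod}
\|hg\|_{\cY^s}\leq C\|h\|_{H^\sigma}\|g\|_{H^s},\qquad
\|hg'\|_{\cY^{s-1}}\leq C\big(\|h\|_{L^\infty}+\|h'\|_{H^\sigma}\big)\|g\|_{H^s}.
\end{equation}
The second inequality follows from the first one and from $hg'=(hg)'-h'g$.

If $r\geq2$ and $\|p'\|_{H^r}\leq\frac12$, composition with $(\id+p)^{\pm1}$ is uniformly bounded on $H^s$ for $|s|\leq r$, by the chain rule and duality. Moreover,
\begin{equation}\label{comp}
\|g\circ(\id+p)-g\|_{\cY^{r-1}}\leq C\big(\|p\|_{L^\infty}+\|p'\|_{H^r}\big)\|g\|_{H^r}.
\end{equation}
For the Sobolev norm, write the difference as $\int_0^1p\,g'(x+\sigma p)\,d\sigma$. For the $\cM$-norm, write it as $(\int_x^{x+p}g)'-p'\,g(x+p)$. These facts apply to $\Xi_\tau$ for small $\eps$, since $\Xi_\tau'=1-\mu d/4$.

\section{Estimates for the linearized Korteweg-de Vries flow}\label{S3}

In this section, $u(t)=\Phi_t(u^0)$ with $u^0\in H^\infty(\R)$. We work with primitives, in the spaces $\cX^s$ defined by
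$$\|f\|_{\cX^s}=\|P_1f\|_{L^\infty}+\|f'\|_{H^s}\simeq\Big(\sum_\ell\ell^{2s}\|P_\ell f\|_{\cX^0}^2\Big)^{1/2}.$$
Let $\cL=\partial_t+\partial_x^3-6u\partial_x$. By standard energy estimates, each $f^0\in\cX^\infty=\bigcap_s\cX^s$ gives rise to a unique solution $f(t)=S_tf^0$ to $\cL f=0$ in $C^1(\R,\cX^\infty)$. It depends continuously on $f^0$, and
$$S_tf^0-f^0\in H^\infty,\qquad (S_tf^0)'=d\Phi_t(u^0)(f^0)' .$$
The Lenard operator (see \cite{GGKM}) is
$$\cR_tf=-f''+2uf+2\int_{-\infty}^xuf',\qquad\text{so that }\ (\cR_tf)'=-f'''+4uf'+2u'f .$$
If $\cL f=0$, then $\cL(f'')=6u''f'+12u'f''$, $\cL(uf)=3u''f'+3u'f''$ and $\cL(\int_{-\infty}^xuf')=3u'f''$. Hence,
\begin{equation}\label{commute}
\cR_tS_t=S_t\cR_0 .
\end{equation}
Since $\cL u=0$ and $\cK_5(u)=(\cR_t^2u)'$, we recover in particular the classical identity
\begin{equation}\label{K5}
d\Phi_t(u^0)\cK_5(u^0)=\cK_5(\Phi_t(u^0)).
\end{equation}

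\subsection{Proof of Proposition \ref{Plin}}

The basic estimate concerns small potentials, and data which are localized with respect to $\cR_0$. We prove it in Subsection \ref{SSunit}.

\begin{lemma}\label{Lunit}
There exists $\delta_0>0$ with the following property. Assume that $\sup_t\|u(t)\|_{H^5}\leq\delta\leq\delta_0$. Let $h\in\cX^\infty$ be real-valued, set $h_j=(2+\frac12\cR_0)^jh$, and assume that, for some $M\geq1$ and $d_*>0$,
\begin{equation}\label{dj}
d_j:=\|h_j'\|_{H^3}+\delta\|h_j\|_{L^\infty}\leq d_*M^j(j!)^{1/4}\quad\text{for all }j\geq0 .
\end{equation}
Then $\|S_th-h\|_{H^1}\leq C(M)(1+|t|)d_*$ for all $t\in\R$.
\end{lemma}

We now deduce Proposition \ref{Plin}. All the constants depend only on $r$ and $\sup_t\|u(t)\|_{H^r}$. By \eqref{prod}, $\cR_t+\partial_x^2$ is bounded on $\cX^s$ for $-r\leq s\leq r-1$. For $\omega>0$, the operator $(\omega-\partial_x^2)^{-1}$ has norm at most $1/\omega$ on every $\cX^s$. If $\omega$ is fixed large enough, a Neumann series shows that $\cA_t=\cR_t+\omega$ is an isomorphism from $\cX^{s+2}$ onto $\cX^s$ for $-r-2\leq s\leq r-1$. By elliptic regularity, it is a bijection of $\cX^\infty$. Let $\rho\geq6$ be the even element of $\{r,r+1\}$. Then, uniformly in $t$,
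\begin{equation}\label{equiv}
\|f\|_{\cX^{2j}}\simeq\|\cA_t^jf\|_{\cX^0}\quad\text{for }|2j|\leq\rho .
\end{equation}

Let $\Omega=\{|z|<1\}\cup\{|\arg z|<\pi/(4\rho)\}$. For $z\notin\Omega$ and $\lambda>0$, the operator $(z+\lambda^{-2}\partial_x^2)^{-1}$ is the convolution with a function of $L^1$-norm at most $C/|z|$. By perturbation, $(z-\lambda^{-2}\cA_0)^{-1}$ has norm at most $2C/|z|$ on $\cX^0$ when $\lambda\geq\lambda_0$, for a large dyadic number $\lambda_0$. We may thus use the holomorphic functional calculus (see \cite{Ha}),
\begin{equation}\label{calc}
m(\lambda^{-2}\cA_0)=\frac1{2\pi i}\int_{\partial\Omega}m(z)(z-\lambda^{-2}\cA_0)^{-1}dz .
\end{equation}

\begin{lemma}\label{Lblock}
Let $m$ be an entire function, real on $\R$, such that $|m(z)|\leq C\exp(-|z|^4)$ in $\Omega$. If $\lambda_0$ is large enough, then, for $\lambda\geq\lambda_0$ and $f\in\cX^\infty$, the function $\phi=(S_t-1)m(\lambda^{-2}\cA_0)f$ satisfies
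$$\lambda\|\phi\|_{L^2}+\|\phi'\|_{L^2}\leq K(m)\lambda^3(1+|t|)\|f\|_{\cX^0}.$$
\end{lemma}

\begin{proof}
Let $k_j=(2+\frac12\lambda^{-2}\cR_0)^jm(\lambda^{-2}\cA_0)f$. By \eqref{equiv} and \eqref{calc},
$$\|k_j\|_{\cX^0}+\lambda^{-4}\|k_j\|_{\cX^4}\leq K\|f\|_{\cX^0}\int_{\partial\Omega}(3+|z|)^{j+2}e^{-|z|^4}|dz|\leq KM^j(j!)^{1/4}\|f\|_{\cX^0}.$$
The rescaled solution $\lambda^{-2}u(x/\lambda,t/\lambda^3)$ has $H^5$-norm at most $K\lambda^{-3/2}\leq\delta:=\lambda^{-1/2}$. We apply Lemma \ref{Lunit} to it, with $h=k_0(\cdot/\lambda)$. Then $h_j=k_j(\cdot/\lambda)$, and \eqref{dj} holds with $d_*=K\lambda^{-1/2}\|f\|_{\cX^0}$. The conclusion at time $\lambda^3t$ is the required estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin} completed]
Let $\psi(z)=\exp(-z^\rho)-\exp(-(4z)^\rho)$. Set $\Delta_\lambda=\psi(\lambda^{-2}\cA_0)$ for dyadic $\lambda>\lambda_0$, and $\Delta_{\lambda_0}=\exp(-(\lambda_0^{-2}\cA_0)^\rho)$. Formula \eqref{calc} for $m(z)=(1-\exp(-z^\rho))/z$ gives
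$$\Big\|f-\sum_{\lambda\leq\lambda_1}\Delta_\lambda f\Big\|_{\cX^0}\leq K\lambda_1^{-2}\|\cA_0f\|_{\cX^0}.$$
Applying this to $\cA_0^jf$, we see that $f=\sum_\lambda\Delta_\lambda f$ in $\cX^\infty$.

Let $s_1,s_2\in\{-\rho,\rho\}$ and $\lambda>\lambda_0$. The function $m(z)=z^{(s_1-s_2)/2}\psi(z)$ is entire, and by \eqref{commute},
$$\cA_t^{s_1/2}S_t\Delta_\lambda=\lambda^{s_1-s_2}S_t\,m(\lambda^{-2}\cA_0)\,\cA_0^{s_2/2}.$$
Hence, Lemma \ref{Lblock}, \eqref{equiv} and \eqref{calc} yield
$$\|S_t\Delta_\lambda f\|_{\cX^{s_1}}\leq K(1+|t|)\lambda^{3+s_1-s_2}\|f\|_{\cX^{s_2}}.$$
This also holds for $\lambda=\lambda_0$, because $\cA_0^{-1}$ is bounded on $\cX^0$. With $\theta(z)=\min\{z,1/z\}^\rho$, we deduce that
$$\ell^s\|P_\ell S_t\Delta_\lambda P_{\ell'}f\|_{\cX^0}\leq K(1+|t|)\,\Big(\frac\ell\lambda\Big)^s\theta\Big(\frac\ell\lambda\Big)\,\Big(\frac\lambda{\ell'}\Big)^{s+3}\theta\Big(\frac\lambda{\ell'}\Big)\,(\ell')^{s+3}\|P_{\ell'}f\|_{\cX^0}.$$
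Since $|s|<\rho$ and $|s+3|<\rho$, the Young inequality for sequences gives $\|S_tf\|_{\cX^s}\leq K(1+|t|)\|f\|_{\cX^{s+3}}$. It remains to take for $f$ the primitive of $v$ such that $P_1f(0)=0$.
\end{proof}

In the same way, Lemma \ref{Lblock} gives $\|(S_t-1)\Delta_\lambda P_{\ell}f\|_{L^2}\leq K(1+|t|)\lambda^2\theta(\lambda/\ell)\|P_{\ell}f\|_{\cX^0}$. Summing, we record for later use that
\begin{equation}\label{L2}
\|S_tf-f\|_{L^2}\leq K(1+|t|)\|f\|_{\cX^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
For data in $H^\infty$, integrate the bound of Proposition \ref{Plin}, with $s=k$, along the segment from $-F^0/6$ to $-G^0/6$. The general case follows by mollification.
\end{proof}

\subsection{Identities for kernels}\label{SSkernel}

We now assume that $\sup_t\|u(t)\|_{H^5}\leq\delta\leq\delta_0$, with $\delta_0$ small. Functions are identified with multiplication operators, and operators with their kernels on $\R^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^2)$, and $\{X,Y\}=XY+YX$. Set
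$$\Lambda(h)=h\partial+\partial h,\qquad \cJ h=-\tfrac12h'''+2(1+u)h'+u'h .$$
The operators $L=-\partial^2+1+u$ and $B=-4\partial^3+3\Lambda(u)$ form a Lax pair: $\partial_tL=[B,L]$ (see \cite{La}). Let $R=L^{-1}$, with kernel $G(x,y)$, and let $g(x)=G(x,x)$. The kernel $G$ is smooth up to the boundary of $\{x>y\}$, with derivatives decaying exponentially in $x-y$, and
$$|G|+|\nabla G|\leq Ce^{-|x-y|/2},\qquad \|g-\tfrac12\|_{W^{2,\infty}}\leq C\delta,\qquad \cJ g=0 .$$
These facts are classical. We refer to Killip and Vi\c{s}an \cite{KV}, whose use of $g$ and of Hilbert-Schmidt norms we follow.

On kernels, we define
$$D=L_x-L_y=[L,\cdot\,],\qquad \Sigma=L_x+L_y,\qquad \cT=\partial_t-B_x-B_y=\partial_t-[B,\cdot\,].$$
The operators $L_x$ and $L_y$ are self-adjoint and commute, and the powers of $\Sigma$ define the Sobolev scale of $\R^2$. In particular, $\|X\|_{H^1}\simeq\|\Sigma^{1/2}X\|$, and bounded functions of $(L_x,L_y)$ act on every $H^s(\R^2)$. The propagator generated by $B$ is unitary, preserves the Sobolev spaces, and conjugates $L(0)$ to $L(t)$. Hence, these functions commute with $\cT$, and $\partial_t\|X\|^2=2\langle X,\cT X\rangle$ when $X$ and $\cT X$ are continuous with values in $L^2(\R^2)$.

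For a function $h(x,t)$, the Leibniz rule gives
\begin{align*}
Dh&=-\Lambda(h'),& D^2h&=4\partial h''\partial+h''''+2u'h',\\
\{L,h\}&=-2\partial h\partial-h''+2(1+u)h,& \cT h&=\cL h+12\partial h'\partial+3h''' .
\end{align*}
Using these formulae for $h$, $h'$ and a primitive of $h$, we find
\begin{equation}\label{ids}
\begin{gathered}
\cT(h')=(\cL h)'+3D^2h,\qquad D\Lambda(h)=2\{L,h'\}-2\cJ h,\\
\cT\Lambda(h)=\Lambda(\cL h+6\cJ h)+6\{L,Dh\}.
\end{gathered}
\end{equation}
We introduce the operator $Z(h)=[h',R]-\frac12\{R,\Lambda(h)\}$. Its kernel
$$h(y)\partial_yG-h(x)\partial_xG+\tfrac12\big(h'(x)-h'(y)\big)G$$
is antisymmetric, and its boundary value on the diagonal, from the side $x>y$, is $h$. Since $\{R,\{L,X\}\}-[DX,R]=4X$ for any $X$, identities \eqref{ids} yield
\begin{equation}\label{Zids}
DZ(h)=\{R,\cJ h\}-4h',\qquad \cT Z(h)=Z(\cL h)-3\{R,\Lambda(\cJ h)\}-12Dh .
\end{equation}
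The bounds on $G$ give
\begin{equation}\label{HS}
\|hR\|\leq C\|h\|_{L^2},\qquad \|hR\|_{H^1}+\|\Lambda(h)R\|+\|Z(h)\|\leq C\|h\|_{H^1}.
\end{equation}

\begin{lemma}\label{Lflux}
Let $\phi\in C^1(\R,H^\infty)$ be real-valued. Let $Y$ be a real antisymmetric kernel such that $Y,DY\in C(\R,H^1(\R^2))$ and $\cT Y\in C(\R,L^2(\R^2))$. Set $A=Z(\phi)-Y$, $N=DA+4\phi'$ and $F=\cT A+12D\phi$. Then
$$\partial_t\|A\|^2=2\langle A,F\rangle-24\int_\R\phi(x)N(x,x)\,dx .$$
\end{lemma}

\begin{proof}
By \eqref{Zids}, $F\in L^2(\R^2)$ and $N\in H^1(\R^2)$, so that $N$ has an $L^2$ trace on the diagonal. Assume first that $Y\in C^1(\R,H^\infty)$. On $\{x>y\}$, the kernel $A$ is smooth up to the boundary, where it equals $\phi$. In this half-plane, $DA=N$ and $\partial_tA=(B_x+B_y)A+F$. We have
$$2AB_xA=\partial_x\big(-8AA_{xx}+4A_x^2+6u(x)A^2\big),$$
and similarly in $y$. Hence,
$$\int_{x>y}2A(B_x+B_y)A=\int_\R\big(8A(A_{xx}-A_{yy})-4(A_x^2-A_y^2)\big)(x,x)\,dx .$$
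Since $A_x+A_y$ is the derivative of $A$ along the diagonal, an integration by parts turns the right-hand side into $12\int A(A_{xx}-A_{yy})=-12\int\phi N$. The other half-plane gives the same contribution.

In general, we apply this to $e^{-\sigma\Sigma}Y$, integrate in time, and let $\sigma\to0$. This is legitimate because $e^{-\sigma\Sigma}$ commutes with $D$, $\cT$ and transposition.
\end{proof}

\subsection{Proof of Lemma \ref{Lunit}}\label{SSunit}

Let $f_j=S_th_j$ and $\phi_j=f_j-h_j$. By \eqref{commute} and the definition of $d_j$,
\begin{equation}\label{chain}
f_{j+1}'=\cJ f_j,\qquad \|\cL\phi_j\|_{H^1}+\|\cJ h_j\|_{H^1}\leq Cd_j,\qquad \phi_j(0)=0 .
\end{equation}
Given $0<\nu\leq1$, we set
$$V_j=\{R,f_{j+1}'\},\qquad I_j=\frac{\nu^2}{D^2+\nu^2}V_j,\qquad A_j=Z(\phi_j)-\frac{D}{D^2+\nu^2}V_j .$$
Denoting by $\Pi$ the Fourier projection on $[-\nu,\nu]$, we define the energies
$$e_j^2=\|A_j\|^2+\nu^{-2}\|I_j\|^2+\|\Pi\phi_j\|_{L^2}^2+\nu^{-2}d_j^2 .$$
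The constants $C$ below are independent of $j$, $\nu$ and $t$. By \eqref{ids}, $\cT V_j=3DW_j$, where
\begin{equation}\label{Wj}
W_j=-\{R,\Lambda(f_{j+1}')\}=D\{R,\phi_{j+1}\}-\{R,\Lambda(h_{j+1}')\}\in L^2(\R^2).
\end{equation}
The kernel $V_j$ is symmetric and belongs to $H^1(\R^2)$, and $D$ anticommutes with transposition. Lemma \ref{Lflux} therefore applies to $A_j$. By \eqref{Zids} and \eqref{chain}, the corresponding kernels are
\begin{align}
N_j&=DA_j+4\phi_j'=I_j-\{R,\cJ h_j\},\label{Nj}\\
F_j&=Z(\cL\phi_j)+3\{R,\Lambda(\cJ h_j)\}+\frac{3\nu^2}{D^2+\nu^2}W_j .\label{Fj}
\end{align}
In particular, $\|N_j\|\leq C\nu e_j$.

\begin{step}\label{St1}
We have $\|N_j\|_{H^1}\leq C\nu(e_j+e_{j+1})$.
\end{step}

By \eqref{Nj} at rank $j+1$,
$$I_j=\frac{\nu^2}{D^2+\nu^2}\Big(\{R,h_{j+1}'\}+\tfrac14(L_x^{-1}+L_y^{-1})(N_{j+1}-DA_{j+1})\Big).$$
For $\alpha,\beta\geq\frac12$, we have $(\alpha+\beta)^{1/2}(\alpha^{-1}+\beta^{-1})\leq C(1+|\alpha-\beta|)^{1/2}$. For $z\in\R$, we have
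$$\frac{\nu^2(1+|z|)^{1/2}}{z^2+\nu^2}\leq C,\qquad \frac{\nu^2|z|(1+|z|)^{1/2}}{z^2+\nu^2}\leq C\nu .$$
The spectral theorem thus gives $\|I_j\|_{H^1}\leq C(d_{j+1}+\|N_{j+1}\|+\nu\|A_{j+1}\|)\leq C\nu e_{j+1}$. We conclude by \eqref{Nj}, \eqref{HS} and \eqref{chain}.

\begin{step}\label{St2}
If $\delta_0$ is small enough, then $\|\phi_j\|_{H^1}\leq C(e_j+e_{j+1})$.
\end{step}

Let $\zeta\in H^\infty$ be defined by $\zeta'=(1-\Pi)\phi_j$, so that $\|\zeta\|_{L^2}\leq\nu^{-1}\|\phi_j\|_{L^2}$. We pair the identity $4\phi_{j+1}'=N_{j+1}-DA_{j+1}$ with the kernel $\zeta R\in H^1(\R^2)$, for which $D(\zeta R)=-\Lambda(\zeta')R\in L^2(\R^2)$. Regularizing by $e^{-\sigma\Sigma}$ as before, we obtain
$$4\int_\R\phi_{j+1}'\,\zeta g=\langle N_{j+1},\zeta R\rangle+\langle A_{j+1},\Lambda(\zeta')R\rangle .$$
Since $\cJ\phi_j=\phi_{j+1}'+h_{j+1}'-\cJ h_j$ and $\cJ$ is skew-symmetric, it follows from \eqref{HS} that
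$$\Big|\int_\R\phi_j\,\cJ(\zeta g)\Big|\leq C(e_j+e_{j+1})\|\phi_j\|_{H^1}.$$
On the other hand, $\cJ g=0$, so that $\cJ(\zeta g)=-\frac12g\zeta'''-\frac32g'\zeta''+(2(1+u)g-\frac32g'')\zeta'$. Hence,
$$\int_\R\phi_j\,\cJ(\zeta g)\geq\tfrac14\|(1-\Pi)\phi_j\|_{H^1}^2-C\delta\|\phi_j\|_{H^1}^2 .$$
As $\|\Pi\phi_j\|_{H^1}\leq2e_j$, the claim follows.

\begin{step}\label{St3}
We have $|\partial_te_j^2|\leq C\nu(e_j^2+e_{j+1}^2+e_{j+2}^2)$.
\end{step}

We have $\cT I_j=3\nu^2D(D^2+\nu^2)^{-1}W_j$. Using the second expression of $W_j$ in \eqref{Wj}, then \eqref{Fj} and Step \ref{St2}, we get
$$\nu^{-1}\|\cT I_j\|+\|F_j\|\leq C\big(\nu\|\phi_{j+1}\|_{L^2}+d_j+d_{j+1}\big)\leq C\nu(e_j+e_{j+1}+e_{j+2}).$$
This controls $\nu^{-2}\partial_t\|I_j\|^2$. By Lemma \ref{Lflux}, the trace inequality, and Steps \ref{St1} and \ref{St2}, it also controls $\partial_t\|A_j\|^2$. Finally, the equations $\cL f_j=0$ and $f_{j+1}'=\cJ f_j$ combine into the conservation law
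$$\partial_t\phi_j=\big(6f_{j+1}+2f_j''-12f_j-6uf_j\big)' .$$
Therefore, $\|\Pi\partial_t\phi_j\|_{L^2}\leq C\nu(\|\phi_j\|_{L^2}+\|\phi_{j+1}\|_{L^2})+C(d_j+d_{j+1})$, and we use Step \ref{St2} once more.

\begin{proof}[End of the proof of Lemma \ref{Lunit}]
Let $E_i=\max_{j\leq2i+1}e_j^2$. By Step \ref{St3},
\begin{equation}\label{iter}
E_i(t)\leq E_i(0)+C_1\nu\Big|\int_0^tE_{i+1}\Big| .
\end{equation}
Since $\phi_j(0)=0$, we have $e_j(0)\leq C\nu^{-1}(d_j+d_{j+1})$. In view of \eqref{dj} and of the inequality $((2i+2)!)^{1/2}\leq2^{i+1}(i+1)!$, this gives
$$E_i(0)\leq C\nu^{-2}d_*^2(2M^4)^{i+1}(i+1)! .$$
By the usual $H^1$-estimate for $\phi_j$, the same bound holds for $E_i$ on $[0,t]$, with a constant which depends on $t$ but not on $i$. We choose $\nu=(4C_1M^4(1+|t|))^{-1}$, where $C_1\geq1$, and we iterate \eqref{iter}. The remainder tends to zero, so that
$$E_0(t)\leq\sum_{i\geq0}\frac{(C_1\nu|t|)^i}{i!}E_i(0)\leq C(M)\nu^{-2}d_*^2 .$$
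Step \ref{St2} for $j=0$ concludes the proof.
\end{proof}

\section{Normal form for the interaction terms}\label{S4}

In this section, we prove Proposition \ref{Pnf}.

\subsection{The system in the new variable}

Throughout the section, $a$, $b$, $n$, $d$, $Q$ and $\vartheta$ are regarded as functions of $\Xi=\Xi_\tau(x)$ and $\tau$. We drop the tildes, and primes denote derivatives in $\Xi$. By \eqref{theta} and \eqref{Xi}, $\partial_x\Xi=1-\frac\mu4d$ and $\partial_\tau\Xi=-2b+\frac\mu2(Q-d^2)$. Let
$$F=-n''+3a^2-2ab-b^2 .$$
System \eqref{sys} becomes
$$\partial_\tau a=\alpha_0+\mu\alpha_1+\mu^2\alpha_2,\qquad \partial_\tau b=-\frac8\mu b'+\beta_0+\mu\beta_1,$$
where
\begin{align*}
\alpha_0&=\cK_3(a)-b'''-2nb',\qquad\qquad \beta_0=n'''+2na'+(4a-6b)b',\\
\alpha_1&=\Big(\big(n+\tfrac12d\big)n''+\tfrac14d'n'+\tfrac12(n')^2\Big)'-\tfrac14d\,F'-\tfrac12(n''-d^2)a' .
\end{align*}
The remainders $\alpha_2$ and $\beta_1$ are sums of products of at least two functions which are bounded in $H^{r-3}$. By \eqref{prod}, they are bounded in $\cY^{r-3}$. Moreover, $\vartheta'$ is bounded in $H^r$, and $\partial_\tau\vartheta-8b/\mu$ is bounded in $H^{r-2}$.

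For a differential polynomial $W(a,b)$, we denote by $\partial_aW[\,\cdot\,]$ and $\partial_bW[\,\cdot\,]$ its linearizations. We also write $d\cK_3(a)v=(-v''+6av)'$.

\begin{lemma}\label{Lalg}
We have $\alpha_0-\partial_bF[b']=\cK_3(a)$. Moreover, there exists a differential polynomial $W(a,b)$ with at most four derivatives, whose only linear term is a multiple of $b''''$, such that
\begin{equation}\label{alg}
8\alpha_1+\partial_aF[\alpha_0]+\partial_bF[\beta_0]-d\cK_3(a)F=-\cK_5(a)+2b\,\cK_3(a)+2b^2a'+64\,\partial_bW[b'] .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_aF[v]=-v''+(6a-2b)v$ and $\partial_bF[v]=-v''-2nv$, which gives the first claim. On the left-hand side of \eqref{alg}, the monomials in which $b$ is not differentiated have the following coefficients.
$$\begin{array}{c|rrrrrrr}
&a^{(5)}&aa'''&a'a''&a^2a'&ba'''&baa'&b^2a'\\\hline
8\alpha_1&0&14&20&-8&2&8&0\\
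\partial_aF[\alpha_0]&1&-12&-18&36&2&-12&0\\
\partial_bF[\beta_0]&-1&-4&-6&-4&-4&-8&-4\\
-d\cK_3(a)F&-1&12&24&-54&-2&24&6\\\hline
\text{sum}&-1&10&20&-30&-2&12&2
\end{array}$$
The last line is $-\cK_5(a)+2b\,\cK_3(a)+2b^2a'$. All the monomials have weight $7$ when $a$ and $b$ have weight $2$ and derivatives have weight $1$. The remaining ones are thus among
$$b^{(5)},\quad bb''',\quad b'b'',\quad b^2b',\quad ab''',\quad a'b'',\quad a''b',\quad a^2b',\quad abb' .$$
Each of them is the product of a monomial in $a$ by the derivative of a polynomial in $b$ (note that $bb'''=(bb''-\frac12(b')^2)'$). It is therefore of the form $\partial_bW[b']$.
\end{proof}

\subsection{Proof of Proposition \ref{Pnf}}

Let $P$ be a smooth Fourier cut-off at frequency $1/\eps$, and set $\bar a=Pa$, $\bar b=Pb$ and $\bar\vartheta=P\vartheta$. We write $\cO_j$ for any function which has its spectrum in $[-K/\eps,K/\eps]$ and is bounded by $K$ in $\cY^{r-j}$. Then $\eps\cO_{j+1}=\cO_j$. We use two rules.
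\begin{itemize}
\item A monomial in $(\bar a,\bar b)$ with $j\leq7$ derivatives, other than $\bar a$ and $\bar b$, is $\cO_j$.
\item Consider a multilinear monomial with $i$ derivatives. If one argument is $\cO_j$, and the others have the above spectrum and are bounded in $H^{r-\iota}$, then the result is $\cO_{i+j}$, provided $j\geq\iota$ and $i+j\leq7+\iota$.
\end{itemize}
Both follow from \eqref{prod}, where $g$ is the least regular factor. Indeed, the target index is at least $-2$, and the other factors are bounded both in $H^2$ and in the target Sobolev space.

For $0\leq i\leq4$, we have $\|(1-P)(a,b)\|_{\cY^{r-i}}\leq K\eps^i$. Let $\Gamma$ be one of the polynomials $\alpha_0$, $\alpha_1$ and $\beta_0$. It has at most three derivatives, and $|r-3-i|\leq r-3$, so that \eqref{prod} gives $P\Gamma(a,b)-\Gamma(\bar a,\bar b)=\eps^i\cO_{3+i}$. From now on, all the polynomials are evaluated at $(\bar a,\bar b)$. We have shown that
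\begin{equation}\label{barsys}
\partial_\tau\bar a=\alpha_0+\mu\alpha_1+\mu^2\cO_7=\alpha_0+\mu\cO_5,\qquad
\partial_\tau\bar b+\frac8\mu\bar b'=\beta_0+\mu\cO_5 .
\end{equation}
In particular, both right-hand sides are $\cO_3$. The function $\gamma=\int_{-\infty}^\Xi\bar b^2$ thus satisfies $\partial_\tau\gamma=-8\bar b^2/\mu+\gamma_1$, where $\gamma$ and $\gamma_1$ are bounded, with derivatives bounded in $H^r$ and $H^{r-3}$ respectively.

We first set
$$w_1=\bar a+\frac\mu8F+\mu^2W+\frac{\mu^2}{32}\gamma\bar a' .$$
By \eqref{prod}, $w_1-\bar a=\frac\mu8F+\mu^2\cO_4=\mu\cO_2$. Hence, $w_1$ is bounded in $H^r$, and
$$\cK_3(w_1)=\cK_3(\bar a)+\frac\mu8d\cK_3(\bar a)F+\mu^2\cO_7,\qquad \cK_5(w_1)=\cK_5(\bar a)+\mu\cO_7 .$$
On the other hand, \eqref{barsys} gives
$$\partial_\tau w_1=\alpha_0-\partial_bF[\bar b']+\frac\mu8\Big(8\alpha_1+\partial_aF[\alpha_0]+\partial_bF[\beta_0]-64\,\partial_bW[\bar b']-2\bar b^2\bar a'\Big)+\mu^2\cO_7 .$$
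Combining with Lemma \ref{Lalg}, we obtain
\begin{equation}\label{w1}
\partial_\tau w_1=\cK_3(w_1)-\frac\mu8\cK_5(w_1)+\frac\mu4\bar b\,\cK_3(w_1)+\mu^2\cO_7=\cK_3(w_1)+\mu\cO_5 .
\end{equation}

The last interaction term in \eqref{w1} corresponds to a shift in time. We remove it by setting
$$w=w_1+z,\qquad z=-\frac{\mu^2}{32}\bar\vartheta\,\cK_3(w_1).$$
The bound on $\vartheta$ and the second inequality in \eqref{prod} give $z=\eps^{3-\iota}\cO_3=\mu\cO_{2+\iota}=\cO_\iota$. This proves the bounds on $w$ and $w-a$. By \eqref{w1} and the Leibniz rule,
$$\partial_\tau z-d\cK_3(w_1)z=-\frac\mu4\bar b\,\cK_3(w_1)+\mu^2\cO_5+\mu^3\bar\vartheta\,d\cK_3(w_1)\cO_5 .$$
Here, $\mu^2\cO_5$ collects the terms which contain a space derivative of $\bar\vartheta$, or $\partial_\tau\bar\vartheta-8\bar b/\mu$. The last term is $\mu^3\bar\vartheta\,(\cO_7)'=\eps^{5-\iota}\cO_8=\mu^2\cO_{7+\iota}$, again by \eqref{prod}. Finally,
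$$\cK_3(w)-\cK_3(w_1)-d\cK_3(w_1)z=6zz'=\mu^2\cO_{3+\iota},\qquad \cK_5(w)-\cK_5(w_1)=\mu\cO_{7+\iota}.$$
Adding these relations to \eqref{w1} yields \eqref{nf} with $e=\cO_{7+\iota}$. \qed

\section{Proof of Theorem \ref{T1}}\label{S5}

Let $r=k+5$. We fix $\tau$ and set $\delta=\mu(1+|\tau|)$. Since $a$ and $\Phi_\tau(a^0)$ are uniformly bounded in $H^r$, we may assume that $\delta\leq1$. By Lemma \ref{Lphase}, Proposition \ref{Pnf} applies between $0$ and $\tau$, with $\iota=0$. We write
$$a(\tau)-\Phi_\tau(a^0)=\big(a(\tau)-w(\tau)\big)+\big(w(\tau)-\Phi_\tau(w(0))\big)+\big(\Phi_\tau(w(0))-\Phi_\tau(a^0)\big).$$

By \eqref{HM} and Lemma \ref{Lphase}, $\|\Xi_s-\id\|_{L^\infty}\leq K\mu(1+|s|)^{1/2}$. In view of \eqref{comp} and Proposition \ref{Pnf}, we deduce that
$$\|a(s)-w(s)\|_{\cY^{k+3}}\leq K\mu(1+|s|)^{1/2}.$$
For $s=\tau$, this bounds the first term by $K\delta$. For $s=0$, we combine it with Proposition \ref{Plin} along the segment from $a^0$ to $w(0)$. This bounds the third term by $K\delta$ in $H^k$.

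For the second term, we differentiate $s\mapsto\Phi_{\tau-s}(w(s))$, as in Alekseev's formula for the variation of constants. By \eqref{nf} and \eqref{K5},
\begin{equation}\label{alek}
w(\tau)-\Phi_\tau(w(0))=-\frac\mu8\int_0^\tau\cK_5\big(\Phi_{\tau-s}(w(s))\big)ds+\mu^2\int_0^\tau d\Phi_{\tau-s}(w(s))\,e(s)\,ds .
\end{equation}
The first term on the right-hand side is at most $K\delta$ in $H^k$. Since $e$ is bounded in $\cY^{k-2}$, Proposition \ref{Plin} bounds the second one by $K\delta^2$ in $H^{k-5}$. The left-hand side is bounded in $H^{k+5}$. We use \eqref{alek} for frequencies below $\ell\geq1$, and the last bound for frequencies above $\ell$. This gives
$$\|w(\tau)-\Phi_\tau(w(0))\|_{H^k}\leq K\big(\delta+\ell^5\delta^2+\ell^{-5}\big).$$
The choice $\ell=\delta^{-1/5}$ completes the proof of \eqref{main1}. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Proof of Lemma \ref{Lcov}}

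We first prove the linearized estimate. With $u(t)=\Phi_t(u^0)$, it reads
\begin{equation}\label{covlin}
\big\|d\Phi_t(u^0)\big(p\,u'(0)\big)-p\,u'(t)\big\|_{H^{-6}}\leq K(1+|t|)\|p'\|_{H^6}.
\end{equation}
We have $2pu'=(\cR_tp)'+p'''-4up'$. The function $p'''-4up'$ is bounded by $K\|p'\|_{H^6}$ in $\cY^3$, so that Proposition \ref{Plin} controls its contribution. By \eqref{commute}, it remains to estimate $(\cR_t(S_tp-p))'$ in $H^{-6}$.

Let $\chi\in H^\infty$. Consider the solutions to $\cL p=\cL f=0$ such that $p(0)=p$ and $f(t)=\cR_t\chi$. The quantity
$$\int_\R\Big(\big(p(s)-p(0)\big)f'(s)-p'(0)\big(f(s)-f(t)\big)\Big)$$
does not depend on $s$, since its derivative is $\int(f'\partial_sp-p'\partial_sf)=\int(p'f'''-p'''f')=0$. As $\partial_x\cR_t$ is skew-symmetric, we obtain
$$\int_\R\big(\cR_t(S_tp-p)\big)'\chi=-\int_\R(S_tp-p)f'(t)=\int_\R p'\big(f(0)-f(t)\big).$$
By \eqref{L2}, applied backward from time $t$, $\|f(0)-f(t)\|_{L^2}\leq K(1+|t|)\|\cR_t\chi\|_{\cX^3}\leq K(1+|t|)\|\chi\|_{H^6}$. This proves \eqref{covlin}.

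For $0\leq\sigma\leq1$, now let $\kappa_\sigma=\id+\sigma p$, $p_\sigma=p\circ\kappa_\sigma^{-1}$ and $u_\sigma(t)=\Phi_t(u^0\circ\kappa_\sigma^{-1})$. Then
$$\partial_\sigma\big(u_\sigma(t)\circ\kappa_\sigma\big)=\Big(p_\sigma u_\sigma'(t)-d\Phi_t(u_\sigma(0))\big(p_\sigma u_\sigma'(0)\big)\Big)\circ\kappa_\sigma .$$
Since composition with $\kappa_\sigma^{\pm1}$ is bounded on $H^{6}$ and $H^{-6}$, the lemma follows from \eqref{covlin} by integration in $\sigma$. \qed

\subsection{Proof of Theorem \ref{T2} completed}

Let $r=2k+6$. We may again assume that $\delta=\mu(1+|\tau|)\leq1$. By Lemma \ref{Lphase}, Proposition \ref{Pnf} now applies with $\iota=1$. In particular, $w$ is bounded in $H^5$, $e$ is bounded in $\cY^{-2}$, and $\|w-\tilde a\|_{\cY^3}\leq K\mu$. Formula \eqref{alek} and Proposition \ref{Plin} give
$$\|\tilde a(\tau)-\Phi_\tau(a^0\circ\Xi_0^{-1})\|_{H^{-5}}\leq K\delta .$$
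We compose with $\Xi_\tau$, and we apply Lemma \ref{Lcov} with $p=\Xi_0-\id$, for which $\|p'\|_{H^6}\leq K\mu$. This leads to
\begin{equation}\label{refined}
\|a(\tau)-\Phi_\tau(a^0)\circ\kappa\|_{H^{-6}}\leq K\delta,\qquad\text{where }\ \kappa=\Xi_0^{-1}\circ\Xi_\tau .
\end{equation}
We have $\|\kappa'-1\|_{H^r}\leq K\mu$, and by the mean value theorem,
\begin{equation}\label{shift}
\kappa(x)-x=-\frac\mu4\vartheta(x,\tau)\big(1+O(\mu)\big).
\end{equation}
The function in \eqref{refined} is bounded in $H^{2k+6}$. By interpolation, its $H^k$-norm is at most $K\delta^{1/2}$. By \eqref{shift}, Lemma \ref{Lphase} and \eqref{comp}, we also have $\|\Phi_\tau(a^0)\circ\kappa-\Phi_\tau(a^0)\|_{H^k}\leq K\delta^{1/2}$. This proves \eqref{main2}. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}

Increasing $r$ and decreasing $K_0$, we may assume that $r\geq6$. We fix $\chi\in C_c^\infty(-\frac34,-\frac14)$ with integral $1$, and a constant $c_0>0$ which is small in terms of $r$ and $K_0$.

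\begin{proof}[Proof of (i)]
For $\ell\geq1$, the data $a^0=c_0\ell^{-1/2}\chi(x/\ell)\cos x$ and $b^0=0$ satisfy \eqref{Hr} and \eqref{HM}. We let $\ell\to\infty$, with $\eps$ and $\tau$ fixed. Then $(a,b)$ tends to zero uniformly on $\R\times[0,\tau]$. Otherwise, by Proposition \ref{Pbound}, suitable translates would converge locally to a nonzero solution to \eqref{sys} in $L^\infty([0,\tau],H^r)$ with zero datum, contradicting the conservation of the energy. By interpolation, the nonlinear terms in \eqref{sys} tend to zero in $H^1$. The linearized system conserves $\|a\|_{L^2}^2+\|b\|_{L^2}^2+\frac\mu4\|n'\|_{L^2}^2$, so that these terms have a vanishing effect in $L^2$. The same argument applies to $\Phi_\tau(a^0)$.

It remains to compare the two linear flows at frequency $1$. The Airy flow multiplies $\widehat{a^0}$ by $e^{i\tau}$. The linearized system is
$$\partial_\tau\begin{pmatrix}\hat a\\ \hat b\end{pmatrix}=i\begin{pmatrix}1&1\\-1&-1-8/\mu\end{pmatrix}\begin{pmatrix}\hat a\\ \hat b\end{pmatrix},$$
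where the real matrix has the eigenvalues $\omega_\pm=\frac4\mu\big(-1\pm\sqrt{1+\mu/2}\big)$. It multiplies $\widehat{a^0}$ by $(1-\theta)e^{i\omega_+\tau}+\theta e^{i\omega_-\tau}$, with $\omega_+=1-\frac\mu8+O(\mu^2)$ and $\theta=(\omega_+-1)/(\omega_+-\omega_-)=O(\mu^2)$. For $1\leq\tau\leq1/\mu$ and small $\mu$, the two multipliers differ by at least $\mu\tau/16$. The Fourier transform of $a^0$ concentrates at $\pm1$, and its $L^2$-norm has a positive limit. Statement (i) follows by taking $\ell$ large.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\ell=8\tau/\mu$ and $b^0=c_0\ell^{-1/2}\chi(x/\ell)$. We take for $a^0$ the soliton $-2c_0^2\cosh^{-2}(c_0x)$, so that $q:=\Phi_\tau(a^0)=a^0(\cdot-4c_0^2\tau)$. These data satisfy \eqref{Hr}. Set $h=c_0\eps(\tau/2)^{1/2}$. By Lemma \ref{Lphase} and \eqref{shift}, $|\kappa(x)-x|\leq Kh$ on $\R$, and
$$\kappa(x)-x=-h\big(1+O(\eps)\big)\quad\text{for }|x|\leq\ell/4 .$$
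For small $\eps$, almost all the $L^2$-norm of $q'$ is carried by this interval. Testing \eqref{refined} against $q'$ and using the Taylor formula, we obtain
$$\Big|\int_\R\big(a(\tau)-q\big)q'\Big|\geq\frac h2\|q'\|_{L^2}^2-K\eps^2\tau .$$
This gives (ii) when $\eps^2\tau$ is small enough.
\end{proof}

\end{document}
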